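\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\BE{\mathbb{E}}
\def\dint{{\rm d}}
\def\ii{{\rm i}}
\def\tod{\overset{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{A short proof of asymptotic normality for\\ edge length statistics of random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\blfootnote{{\em MSC 2020 subject classifications.} Primary 60F05 Secondary 60D05, 62G10, 62G20}
\blfootnote{{\em Key words and phrases.} Random geometric graph; $U$-statistics; central limit theorem; Stein's method; test of uniformity}

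\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Ebner, Nestmann and Schulte for sums of powers of the edge lengths of a random geometric graph. The argument consists of deleting two sample points and making one Taylor expansion. Neither the density nor the kernel is truncated, only second moments are assumed, and no limit theorem for $U$-statistics or martingales is used. With the exact variance as normalisation, the result holds for every square-integrable density. We also point out an exceptional case in which the original normalisation has to be corrected.
\end{abstract}

\section{Introduction}

A sample that is not uniformly distributed tends to contain more pairs of close points than a uniform one. This observation underlies many procedures in spatial statistics and cluster analysis, and their calibration requires a limit law for the close pairs. To fix the setting, let $X_1,\ldots,X_n$ be independent and identically distributed (i.i.d.) random vectors with a density $f$ on a measurable set $W\subset\R^d$, $d\geq1$, of volume one. Joining any two of them at distance at most $r_n$ gives the random geometric graph, see \cite{Gilbert,Penrose}. Ebner, Nestmann and Schulte \cite{ENS} built tests of uniformity on the statistics
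$$
L_n(\beta):=\sum_{1\leq i<j\leq n}\mathbf{1}\{\|X_i-X_j\|\leq r_n\}\,\|X_i-X_j\|^\beta,\quad \beta>-d/2.
$$
Their main result, \cite[Theorem 2.4]{ENS}, is the asymptotic normality of $L_n(\beta)$ for $f\in L^3(W)$ when $r_n\to0$ and $n^2r_n^d\to\infty$.

The statistic $L_n(\beta)$ is a $U$-statistic whose kernel changes with $n$. For central limit theorems for such statistics see \cite{BG,Hall,JJ,Weber}, for the edge count $L_n(0)$ see \cite[Section 4]{JJ} and \cite[Chapter 3]{Penrose}, and for Poisson input see \cite{RST}. The error bounds in \cite{Doebler,DP} involve third or fourth moments, which our kernel has only for $\beta>-d/3$ and $\beta>-d/4$, respectively. The only proof of the full statement that we know is the one in \cite{ENS}. It takes the Gaussian limit from Jammalamadaka and Janson \cite[Theorem 2.1]{JJ}. In order to apply that theorem, it attaches marks to the points, truncates the density, removes the very short edges, and then undoes these changes by means of four lemmas and a double limit.

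We work with $L_n(\beta)$ itself and prove the Gaussian limit directly. After standardisation, write the statistic as $S=\sum_{i<j}k(X_i,X_j)$, and let $D$ be the sum of the terms that involve $X_1$ or $X_2$. The main point is that the conditional expectation of $k(X_1,X_2)D$ given the \emph{remaining} points is a constant plus a sum of i.i.d.\ random variables. Its variance can therefore be bounded by one use of the Cauchy-Schwarz inequality. There is no fourth moment to compute and no Hoeffding decomposition, and sparse and dense graphs are treated alike. Two conditions on the kernel result, and each is verified in one display.

The tools are classical. Deleting the summands that depend on a given one is the local approach of Stein \cite{Stein}, see also \cite{BKR}. Conditioning on a perturbed statistic in order to avoid fourth moments, and the use of Lindeberg-type error terms, are part of the general framework of Chen and R\"ollin \cite[Section 1.2 and Theorem 2.1]{CR}. The closest concrete argument that we know is due to Fang \cite{Fang}, who counts monochromatic edges in a randomly coloured graph and estimates the Taylor remainder in a similar way. His summands are bounded and uncorrelated. The passage to a differential equation for the characteristic function goes back to Tikhomirov \cite{Tikhomirov}, and our condition on $\sup_x\BE|k(x,X_1)|$ is the one from \cite{JJ}. None of the results of these papers is needed for the proofs, which rely only on basic integration theory and L\'evy's continuity theorem.

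The variance asymptotics and the central limit theorem are stated in Section \ref{sec:Properties}. Section \ref{sec:Tests} recovers the limit laws of the test statistics of \cite{ENS}, and Section \ref{sec:Conclusion} contains some final remarks. The proof of the central limit theorem consists of Appendices \ref{app:Variance}, \ref{app:CLT} and \ref{app:U}.

\section{Asymptotic properties of $L_n(\beta)$}\label{sec:Properties}

Throughout, $\beta>-d/2$ and $(r_n)$ is a positive sequence with $r_n\to0$. All limits are for $n\to\infty$ unless stated otherwise. Functions on $W$ are extended by zero to $\R^d$, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\equiv$ means equality almost everywhere. We write $B^d(x,r)$ for the closed ball of radius $r$ around $x$, $\kappa_d$ for the volume of $B^d(0,1)$ and $d(x,A)$ for the distance from $x$ to a set $A$. For uniform distributions we will use the boundary condition
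\begin{equation}\label{eqn:Boundary}
\Vol(\{x\in A: d(x,\partial A)\leq r\})=O(r)\quad\text{as}\quad r\to0.
\end{equation}
Put $c_p:=d\kappa_d/(p\beta+d)$ for $p\in\{1,2\}$. For $f\in L^3(W)$, the normalisation used in \cite{ENS} is
$$
\sigma_{\beta,f,n}:=\sqrt{\sigma^{(1)}_{\beta,f}\,n^2r_n^{2\beta+d}+\sigma^{(2)}_{\beta,f}\,n^3r_n^{2\beta+2d}},
$$
where
$$
\sigma^{(1)}_{\beta,f}:=\frac{c_2}{2}\|f\|_2^2\quad\text{and}\quad
\sigma^{(2)}_{\beta,f}:=c_1^2\big(\|f\|_3^3-\|f\|_2^4\big)=c_1^2\Var f(X_1).
$$
Thus $\sigma^{(2)}_{\beta,f}=0$ if and only if $f\equiv\mathbf{1}_A/\Vol(A)$ for some measurable $A\subset W$. In this case we call $f$ \emph{uniform on $A$}. The first theorem corresponds to \cite[Theorem 2.3(b),(c)]{ENS} and is proved in Appendix \ref{app:Variance}.

\begin{theorem}\label{thm:Variance}
Let $f\in L^3(W)$. Then
\begin{equation}\label{eqn:Ratio}
\lim_{n\to\infty}\frac{\Var L_n(\beta)}{\sigma_{\beta,f,n}^2}=1
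\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $f$ is not uniform on any set;
\item[(ii)] $f$ is uniform on a set $A$ satisfying \eqref{eqn:Boundary}, and $nr_n^{d+1}\to0$;
\item[(iii)] the sequence $(nr_n^d)$ is bounded.
\end{itemize}
\end{theorem}

The main theorem, proved in Appendix \ref{app:CLT}, separates asymptotic normality from the evaluation of the variance.

\begin{theorem}\label{thm:CLT}
Assume that $n^2r_n^d\to\infty$.
\begin{itemize}
\item[(a)] For every density $f\in L^2(W)$,
$$
\frac{L_n(\beta)-\BE L_n(\beta)}{\sqrt{\Var L_n(\beta)}}\tod N(0,1).
$$
\item[(b)] For $f\in L^3(W)$, the convergence
\begin{equation}\label{eqn:CLT}
\frac{L_n(\beta)-\BE L_n(\beta)}{\sigma_{\beta,f,n}}\tod N(0,1)
\end{equation}
holds if and only if \eqref{eqn:Ratio} does. In particular, it holds in each of the cases (i), (ii) and (iii).
\end{itemize}
\end{theorem}

In \cite[Theorem 2.4]{ENS}, \eqref{eqn:CLT} is stated in case (ii) with $A=W$, and for all $f\not\equiv\mathbf{1}_W$. The latter hypothesis is taken there to be equivalent to $\sigma^{(2)}_{\beta,f}>0$, that is, to case (i). The two differ for densities that are uniform on a smaller set than $W$, and for these \eqref{eqn:CLT} can fail, as the following example shows.

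Let $W=[0,1]$, $f=2\cdot\mathbf{1}_{[0,1/2]}$, $\beta=0$ and $r_n=n^{-1/2}$, so that $\sigma_{\beta,f,n}^2=2n^2r_n$. The distance $Y$ from $X_1$ to $\{0,1/2\}$ is uniformly distributed on $[0,1/4]$. For $r_n\leq1/4$ the random variable
$$
\PP(|X_1-X_2|\leq r_n\mid X_1)=4r_n-2\max\{r_n-Y,0\}
$$
has variance $\frac{16}{3}r_n^3-16r_n^4$. By \eqref{eqn:VarU} and \eqref{eqn:Moments} below, the ratio in \eqref{eqn:Ratio} tends to $11/3$. By part (a), the limit in \eqref{eqn:CLT} is then $N(0,11/3)$.

Theorem \ref{thm:CLT} therefore contains \cite[Theorem 2.4]{ENS} in every instance in which that statement is true. In the remaining instances, part (a) supplies the correct normalisation.

\section{Behaviour under uniformity and contiguous alternatives}\label{sec:Tests}

Let $\BE_0$ denote expectation for $f=\mathbf{1}_W$. The test statistics of \cite{ENS} are
$$
T_{e,n}(\beta):=\frac{\big(L_n(\beta)-\BE_0L_n(\beta)\big)^2}{\frac{c_2}{2}n^2r_n^{2\beta+d}}
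\quad\text{and}\quad
T_{a,n}(\beta):=\frac{\big(L_n(\beta)-c_1\binom n2r_n^{\beta+d}\big)^2}{\frac{c_2}{2}n^2r_n^{2\beta+d}}.
$$
The truncation lemmas of \cite{ENS} are used a second time there, for samples from densities $f_n=\mathbf{1}_W+a_ng$, where $g\in L^3(W)$ has integral zero and $0<a_n\to0$. They can be avoided here as well. The next result, proved in Appendix \ref{app:Tests}, recovers \cite[Theorems 4.1 and 4.2]{ENS}. The choice $g=0$ and $a_n=1/n$ gives the $\chi_1^2$ limit under uniformity.

\begin{corollary}\label{cor:Tests}
Let the $n$-th sample have density $f_n$, let $W$ satisfy \eqref{eqn:Boundary}, and let $n^2r_n^d\to\infty$ and $nr_n^{d+1}\to0$. Put
$$
\gamma_n:=nr_n^{d/2}a_n^2\quad\text{and}\quad b_n:=\int_W\mathbf{1}\{d(x,\partial W)\leq r_n\}\,|g(x)|\,\dint x.
$$
Assume either that $b_n=0$ for large $n$, or that $b_n=O(r_n)$ and $\min\{nr_n^{d/2+1}a_n,r_n/a_n\}\to0$.
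\begin{itemize}
\item[(a)] If $\gamma_n\to\gamma\in[0,\infty)$, then $T_{e,n}(\beta)\tod\big(Z+\gamma c_1\|g\|_2^2/\sqrt{2c_2}\big)^2$, where $Z\sim N(0,1)$.
\item[(b)] If $\gamma_n\to\infty$ and $g\not\equiv0$, then $T_{e,n}(\beta)\to\infty$ in probability.
\item[(c)] If also $n^2r_n^{d+2}\to0$, then $T_{a,n}(\beta)$ has the same limits.
\end{itemize}
\end{corollary}

\section{Conclusions and open problems}\label{sec:Conclusion}

Each hypothesis of Theorem \ref{thm:CLT}(a) has a plain role in the proof. The condition $\beta>-d/2$ makes the kernel square-integrable, $n^2r_n^d\to\infty$ makes a single edge negligible, and $r_n\to0$ together with $f\in L^2(W)$ makes the expected contribution of a single vertex negligible. The third power of $f$ and the boundary of $W$ matter only for the value of the variance. It would be interesting to know whether an equally short argument gives sharp bounds in the Kolmogorov distance, or covers statistics based on larger subgraphs. In the latter case the conditional expectation at the centre of our proof is no longer a sum of independent terms.

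\begin{thebibliography}{99}

\bibitem{BKR}
A.~D. Barbour, M.~Karo\'nski, and A.~Ruci\'nski.
\newblock A central limit theorem for decomposable random variables with applications to random graphs.
\newblock {\em J. Combin. Theory Ser. B}, 47:125--145, 1989.

\bibitem{BG}
R.~N. Bhattacharya and J.~K. Ghosh.
\newblock A class of $U$-statistics and asymptotic normality of the number of $k$-clusters.
\newblock {\em J. Multivariate Anal.}, 43:300--330, 1992.

\bibitem{CR}
L.~H.~Y. Chen and A.~R\"ollin.
\newblock Stein couplings for normal approximation.
\newblock arXiv:1003.6039, 2010.

\bibitem{Doebler}
C.~D\"obler.
\newblock Normal approximation via non-linear exchangeable pairs.
\newblock arXiv:2008.02272, 2020.

\bibitem{DP}
C.~D\"obler and G.~Peccati.
\newblock Quantitative CLTs for symmetric $U$-statistics using contractions.
\newblock {\em Electron. J. Probab.}, 24(5):1--43, 2019.

\bibitem{ENS}
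B.~Ebner, F.~Nestmann, and M.~Schulte.
\newblock Testing multivariate uniformity based on random geometric graphs.
\newblock arXiv:1812.08638, 2018.

\bibitem{Fang}
X.~Fang.
\newblock A universal error bound in the CLT for counting monochromatic edges in uniformly colored graphs.
\newblock arXiv:1408.0509, 2014.

\bibitem{Gilbert}
E.~N. Gilbert.
\newblock Random plane networks.
\newblock {\em J. Soc. Ind. Appl. Math.}, 9:533--543, 1961.

\bibitem{Hall}
P.~Hall.
\newblock Central limit theorem for integrated square error of multivariate nonparametric density estimators.
\newblock {\em J. Multivariate Anal.}, 14:1--16, 1984.

\bibitem{JJ}
S.~R. Jammalamadaka and S.~Janson.
\newblock Limit theorems for a triangular scheme of $U$-statistics with applications to inter-point distances.
\newblock {\em Ann. Probab.}, 14:1347--1358, 1986.

\bibitem{Penrose}
M.~Penrose.
\newblock {\em Random Geometric Graphs}.
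\newblock Oxford University Press, 2003.

\bibitem{RST}
M.~Reitzner, M.~Schulte, and C.~Th\"ale.
\newblock Limit theory for the Gilbert graph.
\newblock {\em Adv. Appl. Math.}, 88:26--61, 2017.

\bibitem{Stein}
C.~Stein.
\newblock A bound for the error in the normal approximation to the distribution of a sum of dependent random variables.
\newblock In {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~2, pages 583--602, 1972.

\bibitem{Tikhomirov}
A.~N. Tikhomirov.
\newblock On the convergence rate in the central limit theorem for weakly dependent random variables.
\newblock {\em Theory Probab. Appl.}, 25:790--809, 1980.

\bibitem{Weber}
N.~C. Weber.
\newblock Central limit theorems for a class of symmetric statistics.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 94:307--313, 1983.

\end{thebibliography}

\begin{appendices}

\section{Proofs}

Integrals without a domain are over $\R^d$. Let $\phi(u):=\|u\|^\beta$ for $0<\|u\|\leq1$ and $\phi(u):=0$ otherwise, so that $\int\phi(u)^p\,\dint u=c_p$ for $p\in\{1,2\}$. With $h_n(x,y):=\phi((y-x)/r_n)$ we have, almost surely,
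$$
U_n:=r_n^{-\beta}L_n(\beta)=\sum_{i<j}h_n(X_i,X_j).
$$
We put $s_n:=\sqrt{\Var U_n}$, $H_n:=h_n(X_1,X_2)$ and
$$
m_n(x):=\BE h_n(x,X_1)=r_n^d\int\phi(u)f(x+r_nu)\,\dint u.
$$

\subsection{Proof of Theorem \ref{thm:Variance}}\label{app:Variance}

At first we assume only that $f\in L^2(W)$. Summands of $U_n$ without a common index are independent, and two summands with exactly one common index have covariance $\Var m_n(X_1)$. Hence
\begin{equation}\label{eqn:VarU}
s_n^2=\binom n2\Var H_n+n(n-1)(n-2)\Var m_n(X_1).
\end{equation}
For measurable $\psi\geq0$, the substitution $y=x+r_nu$ gives
\begin{equation}\label{eqn:Psi}
\BE\psi(H_n)=r_n^d\int\psi(\phi(u))\,\rho(r_nu)\,\dint u,\quad\text{where}\quad\rho(v):=\int f(x)f(x+v)\,\dint x\leq\|f\|_2^2.
\end{equation}
Translation is continuous in $L^2$, so $\rho(v)\to\|f\|_2^2$ as $v\to0$. Consequently,
\begin{equation}\label{eqn:Moments}
r_n^{-d}\,\BE H_n^p\to c_p\|f\|_2^2\quad\text{for }p\in\{1,2\},\qquad\text{and so}\qquad
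\binom n2\Var H_n=\big(\sigma^{(1)}_{\beta,f}+o(1)\big)n^2r_n^d.
\end{equation}

Now let $f\in L^3(W)$. Minkowski's integral inequality and the continuity of translation in $L^3$ yield
$$
\|r_n^{-d}m_n-c_1f\|_3\leq c_1\sup_{\|v\|\leq r_n}\|f(\cdot+v)-f\|_3\to0.
$$
By H\"older's inequality, $\BE w(X_1)^2\leq\|w\|_3^2\|f\|_3$ for all $w\in L^3(\R^d)$. So $r_n^{-d}m_n(X_1)\to c_1f(X_1)$ in mean square, and the second term in \eqref{eqn:VarU} equals $\big(\sigma^{(2)}_{\beta,f}+o(1)\big)n^3r_n^{2d}$. This proves \eqref{eqn:Ratio} if $\sigma^{(2)}_{\beta,f}>0$ or if $(nr_n^d)$ is bounded, which are the cases (i) and (iii).

In case (ii) we have $0\leq m_n\leq c_1r_n^d/\Vol(A)$, and the upper bound is attained at every $x\in A$ with $d(x,\partial A)>r_n$. By \eqref{eqn:Boundary},
$$
\Var m_n(X_1)\leq\big(c_1r_n^d/\Vol(A)\big)^2\,\PP(d(X_1,\partial A)\leq r_n)=O(r_n^{2d+1}).
$$
The second term in \eqref{eqn:VarU} is therefore $O(n^3r_n^{2d+1})=o(n^2r_n^d)$. Since $\sigma^{(2)}_{\beta,f}=0$, \eqref{eqn:Ratio} follows.\hfill$\square$

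\subsection{Proof of Theorem \ref{thm:CLT}}\label{app:CLT}

Let $f\in L^2(W)$. By \eqref{eqn:VarU} and \eqref{eqn:Moments}, there is a constant $c>0$ such that $s_n\geq c\,nr_n^{d/2}$ for large $n$. In particular, $s_n\to\infty$. We apply Theorem \ref{thm:U} to the kernel $k_n:=(h_n-\BE H_n)/s_n$ and show that the quantities $n\delta$ and $\lambda$ defined there tend to zero.

The Cauchy-Schwarz inequality and the absolute continuity of the integral of $f^2$ give
\begin{equation}\label{eqn:Eta}
\eta_n:=\frac{n}{s_n}\sup_{x\in\R^d}m_n(x)\leq\frac{\sqrt{c_2}}{c}\sup_{x\in\R^d}\bigg(\int_{B^d(x,r_n)}f(y)^2\,\dint y\bigg)^{1/2}\to0.
\end{equation}
Since $h_n\geq0$ and $\BE H_n\leq\sup_xm_n(x)$, we obtain $n\delta\leq2\eta_n\to0$ and $|k_n(X_1,X_2)|\leq\max\{H_n/s_n,\eta_n/n\}$. The latter bound and \eqref{eqn:Psi} imply
$$
\lambda\leq\eta_n^2+\frac{\|f\|_2^2}{c^2}\int\phi(u)^2\min\{1,\phi(u)/s_n\}\,\dint u,
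$$
which tends to zero by dominated convergence. Now \eqref{eqn:CF} and L\'evy's continuity theorem prove (a).

The left-hand side of \eqref{eqn:CLT} is the random variable in (a) multiplied by $t_n:=\sqrt{\Var L_n(\beta)}/\sigma_{\beta,f,n}$. Along a subsequence with $t_n\to t\in[0,\infty]$, it converges in distribution to $N(0,t^2)$ if $t<\infty$ and is not tight if $t=\infty$. So \eqref{eqn:CLT} is equivalent to $t_n\to1$, which is (b).\hfill$\square$

\subsection{Proof of Corollary \ref{cor:Tests}}\label{app:Tests}

The proofs of \eqref{eqn:Moments} and Theorem \ref{thm:CLT}(a) use three properties of the density: $\rho$ is bounded, $\rho(r_nu)\to\|f\|_2^2>0$, and the supremum of the integrals in \eqref{eqn:Eta} tends to zero. Replacing $f$ by densities $f_n$ with $\|f_n-f\|_2\to0$ changes $\rho$ and these integrals by $o(1)$, uniformly. Both results thus remain valid for our $f_n$, with $f=\mathbf{1}_W$ in the limits. In particular, $Z_n:=(U_n-\BE U_n)/s_n\tod N(0,1)$.

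Put $\tau_n:=\sqrt{c_2/2}\,nr_n^{d/2}$ and $g_n(x):=\int\phi(u)g(x+r_nu)\,\dint u$. As in Appendix \ref{app:Variance}, $g_n\to c_1g$ in $L^3$. On $W$ we have $r_n^{-d}m_n=c_1-e_n+a_ng_n$, where
$$
0\leq e_n(x):=\int\phi(u)\mathbf{1}\{x+r_nu\notin W\}\,\dint u\leq c_1\mathbf{1}\{d(x,\partial W)\leq r_n\}.
$$
From \eqref{eqn:Boundary}, $b_n=O(r_n)$ and H\"older's inequality we get
$$
r_n^{-2d}\Var m_n(X_1)\leq2\BE e_n(X_1)^2+2a_n^2\|g_n\|_3^2\|f_n\|_3=O(r_n+a_n^2).
$$
So \eqref{eqn:VarU} and \eqref{eqn:Moments} give $s_n^2/\tau_n^2=1+o(1)+O(nr_n^{d+1}+r_n^{d/2}\gamma_n)=1+o(1+\gamma_n)$. Since $h_n$ is symmetric and $g$ has integral zero,
$$
r_n^{-d}(\BE H_n-\BE_0H_n)=a_n^2\int_Wg\,g_n\,\dint x-2a_n\int_Wg\,e_n\,\dint x=\big(c_1\|g\|_2^2+o(1)\big)a_n^2+O(a_nb_n).
$$
We multiply this by $\binom n2r_n^d/\tau_n=(n-1)r_n^{d/2}/\sqrt{2c_2}$. The last term then either vanishes for large $n$ or is at most of order
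$$
nr_n^{d/2+1}a_n=\gamma_nr_n/a_n\leq(1+\gamma_n)\min\{nr_n^{d/2+1}a_n,r_n/a_n\}=o(1+\gamma_n).
$$
Altogether,
$$
\frac{U_n-\BE_0U_n}{\tau_n}=\sqrt{1+o(1+\gamma_n)}\;Z_n+\frac{c_1\|g\|_2^2}{\sqrt{2c_2}}\,\gamma_n+o(1+\gamma_n).
$$
The square of the left-hand side is $T_{e,n}(\beta)$, whence (a) and (b) follow. Finally, $c_1\binom n2r_n^d-\BE_0U_n=\binom n2r_n^d\int_We_n\,\dint x=O(n^2r_n^{d+1})$. This is $o(\tau_n)$ if $n^2r_n^{d+2}\to0$, which proves (c).\hfill$\square$

\section{A normal approximation for $U$-statistics of order two}\label{app:U}

\begin{theorem}\label{thm:U}
Let $X_1,\ldots,X_n$, $n\geq3$, be i.i.d.\ random vectors in $\R^d$, let $k:\R^d\times\R^d\to\R$ be symmetric and measurable, and put $k_{ij}:=k(X_i,X_j)$ and $S:=\sum_{i<j}k_{ij}$. Assume that $\BE k_{12}^2<\infty$, $\BE k_{12}=0$ and $\BE S^2=1$. Define
$$
\delta:=\sup_{x\in\R^d}\BE|k(x,X_1)|,\qquad\lambda:=n^2\,\BE\min\{k_{12}^2,|k_{12}|^3\},\qquad\varepsilon:=13n\delta+3\lambda+\frac{5}{\sqrt n}.
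$$
Then, for all $t\in\R$,
\begin{equation}\label{eqn:CF}
\big|\BE e^{\ii tS}-e^{-t^2/2}\big|\leq|t|(1+t^2)\,\varepsilon.
\end{equation}
\end{theorem}

\noindent{\it Proof:} We may assume that $\delta<\infty$. Put
$$
D_1:=\sum_{j=3}^nk_{1j},\qquad D_2:=\sum_{j=3}^nk_{2j},\qquad D:=k_{12}+D_1+D_2,\qquad S':=S-D,
$$
so that $S'$ is a function of $X_3,\ldots,X_n$. Let $\nu:=\binom n2$, $\mu(x):=\BE k(x,X_1)$, $a:=\BE k_{12}^2$ and $b:=\BE k_{12}k_{13}=\BE\mu(X_1)^2\geq0$. Expanding $\BE S^2=1$ gives the first of the relations
\begin{equation}\label{eqn:Second}
\nu\big(a+2(n-2)b\big)=1,\qquad a\leq\BE D_1^2=(n-2)\big(a+(n-3)b\big)\leq\frac{n-2}{\nu}\leq\frac2n,
\end{equation}
and the bound on $\BE D_1^2$ follows from it.

Let $F:\R\to\mathbb{C}$ be twice continuously differentiable with $|F'|\leq1$ and $|F''|\leq1$. By Taylor's formula,
$$
F(S)=F(S')+DF'(S')+R\quad\text{with}\quad|R|\leq\min\{2|D|,D^2/2\}.
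$$
We have $\BE[SF(S)]=\nu\,\BE[k_{12}F(S)]$ by symmetry and $\BE[k_{12}F(S')]=0$ by independence. Hence, with $V:=\nu\,\BE[k_{12}D\mid X_3,\ldots,X_n]$,
\begin{equation}\label{eqn:Three}
\BE[SF(S)-F'(S)]=\BE[(V-1)F'(S')]+\BE[F'(S')-F'(S)]+\nu\,\BE[k_{12}R].
\end{equation}
We bound the absolute values of the three terms in turn.

For the first term, observe that
$$
V=\nu a+2\nu\sum_{j=3}^nq(X_j),\quad\text{where}\quad q(y):=\BE[\mu(X_1)k(X_1,y)].
$$
Since $\BE q(X_3)=b$, \eqref{eqn:Second} shows that $\BE V=1$. As in Schur's test, the Cauchy-Schwarz inequality gives $q(y)^2\leq\delta\,\BE[\mu(X_1)^2|k(X_1,y)|]$, and integrating over $y$ yields $\BE q(X_3)^2\leq\delta^2b$. Using \eqref{eqn:Second} again, we obtain
$$
\Var V\leq4\nu^2(n-2)\delta^2b\leq2\nu\delta^2\leq n^2\delta^2.
$$
So the first term is at most $n\delta$.

The second term is at most $\BE|D|\leq3\sqrt{2/n}\leq5/\sqrt n$, by \eqref{eqn:Second}.

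For the third term we use $|D|\leq3\max\{|k_{12}|,|D_1|,|D_2|\}$, which implies
$$
|R|\leq6\big(\min\{|k_{12}|,k_{12}^2\}+D_1^2+D_2^2\big).
$$
As $D_1$ does not involve $X_2$, integrating over $X_2$ first gives $\BE[|k_{12}|D_1^2]\leq\delta\,\BE D_1^2\leq2\delta/n$. By symmetry the same bound holds for $D_2$. Since $\nu\leq n^2/2$, the third term is at most $3\lambda+12n\delta$.

Thus the absolute value of \eqref{eqn:Three} is at most $\varepsilon$. For $F(s)=e^{\ii ts}/(1+t^2)$ this says that $\chi(t):=\BE e^{\ii tS}$ satisfies $|\chi'(t)+t\chi(t)|\leq(1+t^2)\varepsilon$. Integrating $\big(e^{u^2/2}\chi(u)\big)'=e^{u^2/2}\big(\chi'(u)+u\chi(u)\big)$ from $0$ to $t$ and using $\chi(0)=1$ proves \eqref{eqn:CF}.\hfill$\square$

\end{appendices}

\end{document}
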